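\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bu}{\overline{\mathfrak{u}}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

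\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}

\title{Isomorphism and simplicity criteria for\\ relaxed Verma and Wakimoto modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a relaxed Verma module over an affine Kac--Moody algebra is isomorphic to the corresponding relaxed Wakimoto module. The level and the parabolic subalgebra are arbitrary, and the top degree component is built from any non-zero module over the Weyl algebra and any simple module over the Levi subalgebra. The answer does not depend on the first module, and it depends on the second only through its annihilator. For the Borel subalgebra it is an explicit arithmetic condition, which replaces the sufficient conditions of Futorny and K\v{r}i\v{z}ka by a necessary and sufficient one. We also give a simplicity criterion for the relaxed Verma module induced from an arbitrary simple module, in closed form at all positive rational shifted levels.
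\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Wakimoto modules \cite{Wak86}, \cite{FF90} realize an affine Kac--Moody algebra $\hg_\kappa$ by free fields, and there is such a realization for every parabolic subalgebra of $\g$, see \cite{FF90}, \cite{dBF97}, \cite{Fre05}. \emph{Relaxed} modules, whose top degree component need not be a highest weight module, were studied in \cite{FST98} and \cite{KR19}, among others. Futorny and K\v{r}i\v{z}ka \cite{FK21} combined the two notions. A module $N$ over the Weyl algebra of the opposite nilradical $\overline{\mathfrak n}$ and a weight $\lambda$ give a $\g$-module $X=N\otimes\C_{\lambda+2\rho}$ and a canonical homomorphism
\[
 \varphi\colon \MM_{\kappa,\g}(X)\to\WW_{\kappa,\fb}(X)
\]
from the \emph{relaxed Verma module} to the \emph{relaxed Wakimoto module}. When $X$ is the $\alpha$-Gelfand--Tsetlin module $W^\g_\fb(\lambda,\alpha)$, they proved in \cite[Theorem B]{FK21} that these two modules are isomorphic in two cases: if the affine Verma module with highest weight $\lambda$ is simple, and if the level is critical and $\lambda$ is dominant.

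The purpose of this paper is to find the exact condition, for every level, every $N$ and every parabolic subalgebra. We state the results for a simple Lie algebra $\g$; Remark \ref{rem:ss} extends them to the semisimple case. Write $\kappa=k\kappa_0$, where $\kappa_0$ is the normalized invariant form, and put
\[
 k_\gamma=\frac{2(k+h^\vee)}{(\gamma,\gamma)}\qquad\text{for }\gamma\in\Delta .
\]
For the Borel subalgebra the answer is as follows (cf.\ Corollary \ref{cor:borel}).

\begin{maintheorem}\label{A}
Let $k\in\C$, $\lambda\in\h^*$, and let $X=N\otimes\C_{\lambda+2\rho}$, where $N$ is any non-zero module over the Weyl algebra of $\overline{\mathfrak n}$.
\begin{enumerate}
\item The modules $\MM_{\kappa,\g}(X)$ and $\WW_{\kappa,\fb}(X)$ are isomorphic if and only if
\begin{equation}\label{eq:A}
 \pair{\lambda+\rho}{\gamma}-nk_\gamma\notin-\N\qquad\text{for all }\gamma\in\Delta_+,\ n\in\N .
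\end{equation}
If \eqref{eq:A} holds, then $\varphi$ is an isomorphism. Otherwise $\varphi$ is neither injective nor surjective.
\item The module $\WW_{\kappa,\fb}(X)$ is simple if and only if $X$ is simple, $k\ne-h^\vee$ and $\pair{\lambda+\rho}{\gamma}+nk_\gamma\notin\N$ for all $\gamma\in\Delta$, $n\in\N$.
\end{enumerate}
\end{maintheorem}

At the critical level \eqref{eq:A} says that $\lambda$ is dominant, so the hypothesis of \cite{FK21} is also necessary there. At other levels \eqref{eq:A} can be much weaker than the simplicity of the affine Verma module. For example, it holds for all dominant integral $\lambda$ whenever $k+h^\vee\notin\Q_{>0}$.

Now let $\fp=\fl\oplus\fu$ be a standard parabolic subalgebra and let $E$ be a simple $\fl$-module, not necessarily a weight module. By Duflo's theorem $E$ has the same annihilator as a simple highest weight $\fl$-module $L^\fl(\lambda)$. Define integers $c(y)$ by
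\begin{equation}\label{eq:c}
 \ch L^\fl(\lambda)=\sum_{y\in W_\fl(\lambda+\rho)}c(y)\ch M^\fl(y-\rho),
\end{equation}
where $M^\fl$ denotes a Verma module and the sum is over the orbit of $\lambda+\rho$ under the Weyl group of $\fl$. For a $W_\fl$-stable subset $\Gamma$ of $\Delta$ set
\begin{gather}
 \Psi_\Gamma(y)=\{(\gamma,n,m)\in\Gamma\times\N\times\N;\ \pair{y}{\gamma}+nk_\gamma=m\},\notag\\
 \cJ^\fl_\Gamma(\lambda)=\sum_y c(y)\sum_{(\gamma,n,m)\in\Psi_\Gamma(y)}e^{y-m\gamma}q^{mn}.\label{eq:J}
\end{gather}
This sum is finite if $k+h^\vee\notin\Q_{\ge0}$. Let $\Delta^\fu_+$ and $\Delta^\fu_-$ be the sets of roots of $\fu$ and of the opposite nilradical $\bu$, and put $E^\sharp=E\otimes\C_{2\rho_\fu}$, where $2\rho_\fu$ is the sum of $\Delta_+^\fu$. The next two theorems collect Theorems \ref{thm:iso}, \ref{thm:simple} and Propositions \ref{prop:positive}, \ref{prop:regular}.

\begin{maintheorem}\label{B}
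Let $k\in\C$ and $X=N\otimes E^\sharp$, where $N$ is any non-zero module over the Weyl algebra of $\bu$ and $\Ann E=\Ann L^\fl(\lambda)$. Then
\[
 \MM_{\kappa,\g}(X)\simeq\WW_{\kappa,\fp}(X)\quad\Longleftrightarrow\quad\cJ^\fl_{\Delta^\fu_-}(\lambda)=0 .
\]
If $k+h^\vee\in\Q_{>0}$, or if $\pair{\lambda+\rho}{\gamma}\notin k_\gamma\Z$ for all $\gamma\in\Delta$, this is equivalent to $\pair{\lambda+\rho}{\gamma}-nk_\gamma\notin-\N$ for all $\gamma\in\Delta_+^\fu$, $n\in\N$.
\end{maintheorem}

\begin{maintheorem}\label{C}
Let $E$ be any simple $\g$-module and let $\Ann E=\Ann L^\g(\lambda)$. Then $\MM_{\kappa,\g}(E)$ is simple if and only if $k\neq-h^\vee$ and $\cJ^\g_\Delta(\lambda)=0$. For $k+h^\vee\in\Q_{>0}$ this holds if and only if every $\gamma\in\Delta_+$ satisfies
\[
 \pair{\lambda+\rho}{\gamma}\notin\Z+k_\gamma\Z\qquad\text{or}\qquad\pair{\lambda+\rho}{\gamma}\in\N\cap k_\gamma\N .
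\]
\end{maintheorem}

In Section \ref{sec:GT} we apply these results to the $\alpha$-Gelfand--Tsetlin modules and determine which of the relaxed Wakimoto modules built from $W^\g_\fb(\lambda,\alpha)$ are simple. For singular weights with $k+h^\vee\notin\Q_{>0}$, the criteria of Theorems \ref{B} and \ref{C} are finite computations with the Kazhdan--Lusztig coefficients $c(y)$. Cancellations do occur (Remark \ref{rem:cancel}), and we do not give a closed form in this range.

Several special cases and ingredients are known. When $\fp=\fb$ and $X$ is a Verma module, the determinant of $\varphi$ was computed by Frenkel \cite{Fre92}. This gives Theorem \ref{A}\,(i) for that $X$. Together with the twisting functors of \cite{FK21} it also gives the sufficiency of \eqref{eq:A} for $W^\g_\fb(\lambda,\alpha)$. Our Proposition \ref{prop:det} is a parabolic version of Frenkel's formula, and it is likewise obtained by splitting the Kac--Kazhdan determinant. For finite-dimensional $E$, sums like \eqref{eq:J} go back to Jantzen \cite{Jan77}, and the case $E=\C$ of Theorem \ref{C} is due to Gorelik and Kac \cite{GK07}. The principle that the annihilator controls an induced module appears for finite-dimensional Lie algebras in \cite{KM04} (minimal annihilators) and \cite{MS08} (Levi subalgebras of type $A$), and for Lie superalgebras in \cite{CM21}. Sun \cite{Sun26} recently gave an isomorphism criterion for irregular Wakimoto modules, which are not positive energy modules.

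The step which removes all restrictions on $N$ and $E$ is Proposition \ref{prop:transfer}. In each degree $\varphi$ is a square matrix over a non-commutative ring. By deforming the level we show that this matrix is either invertible or a two-sided zero divisor. Hence it can be tested on any one faithful module, and we test it on a highest weight module.

The ground field is $\C$, and $\N=\{1,2,\dots\}$.

\section{Preliminaries}

\subsection{Notation and known results}

We fix a standard parabolic subalgebra $\fp=\fl\oplus\fu$, allowing $\fp=\g$, and write $\Delta^\fl$ for the roots of $\fl$. Let $\xi\in\h$ be the element on which the simple roots in $\Delta^\fl$ vanish and the other simple roots take the value $1$. The element $\xi$ is fixed by $W_\fl$.

Put $\hg_\pm=\g\otimes t^{\pm1}\C[t^{\pm1}]$ and give $b_n=b\otimes t^n$ the degree $-n$. The relaxed Verma module $\MM_{\kappa,\g}(X)$ is induced from the $\g$-module $X$, on which positive modes act by zero and the central element acts as the identity. Thus $\MM_{\kappa,\g}(X)=V\otimes X$ with $V=U(\hg_-)=\bigoplus_{d\ge0}V_d$. A vector of $\h$-weight $\mu$ and degree $d$ has the affine weight $\mu+k\Lambda_0-d\delta$, and $q=e^{-\delta}$. We denote by $\widehat{\mathfrak n}_-$ the span of the negative affine root spaces, by $M(\Lambda)$ the affine Verma module, and by $\cP$ the affine Kostant partition function.

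We use the following results.
\begin{itemize}
\item[(D)] Every primitive ideal of $U(\fl)$ is the annihilator of some $L^\fl(\lambda)$ \cite{Duf77}.
\item[(K)] If an ideal $K$ of $U(\g)$ contains a maximal ideal of the center, then all multiplicities in the adjoint representation $U(\g)/K$ are finite \cite{Kos63}.
\item[(KK)] Up to a non-zero constant, the Shapovalov determinant on $M(\Lambda)_{\Lambda-\eta}$ is
\[
 \prod_{\beta>0}\prod_{m\in\N}\big(2(\Lambda+\widehat\rho,\beta)-m(\beta,\beta)\big)^{\cP(\eta-m\beta)},
\]
where the positive roots $\beta$ are counted with multiplicities. The same formula holds for $\g$. If $\Lambda-\eta$ is the highest weight of a simple subquotient of $M(\Lambda)$, then $2(\Lambda+\widehat\rho,\eta)=(\eta,\eta)$ \cite{KK79}.
\item[(KW)] Let $\Delta'=\{\gamma\in\Delta^\fl;\,\pair{\lambda+\rho}{\gamma}\in\Z\}$, with Weyl group $W'$. If $\pair{\lambda+\rho}{\gamma}>0$ for all positive $\gamma\in\Delta'$, then $c(w(\lambda+\rho))=\det w$ for $w\in W'$, and all other $c(y)$ vanish \cite{KW88}.
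\end{itemize}

\subsection{Relaxed Wakimoto modules}

Let $\{f_\alpha;\,\alpha\in\Delta_+^\fu\}$ be a root basis of $\bu$, with coordinates $x_\alpha=[\,\cdot\,]_\alpha$. Let $\cA$ be the Weyl algebra generated by $x_\alpha$ and $\partial_\alpha$, and let $\{l_i\}$ be a basis of $\fl$. For $b\in\g$ and $u=\sum_\alpha x_\alpha f_\alpha$ define polynomials $P^b_\alpha$ and $R^b_i$ by
\[
 P^b_\alpha=-\bigg[\frac{\ad(u)\,e^{\ad(u)}}{e^{\ad(u)}-1}\,(e^{-\ad(u)}b)_{\bu}\bigg]_\alpha,\qquad
 \sum_iR^b_i\,l_i=(e^{-\ad(u)}b)_\fl .
\]
The action of $\g$ on the big cell gives the homomorphism
\[
 \pi\colon U(\g)\to\cA\otimes U(\fl),\qquad \pi(b)=\sum_\alpha P^b_\alpha\partial_\alpha+\sum_iR_i^b\,l_i .
\]
Let $\mathcal M$ be the Weyl vertex algebra with the fields $a_\alpha(z)=\sum_na_{\alpha,n}z^{-n-1}$ and $a^*_\alpha(z)=\sum_na^*_{\alpha,n}z^{-n}$, where $[a_{\alpha,n},a^*_{\beta,m}]=\delta_{\alpha,\beta}\delta_{n,-m}$. Put $\kappa_c^\fp(b,b')=-\tr_{\g/\fp}(\ad(b)\ad(b'))$ for $b,b'\in\fl$. The following is the Feigin--Frenkel homomorphism for $\fp$, see \cite{FF90}, \cite{dBF97}, \cite[Section 6]{Fre05} and also \cite[Section 3.5]{AFK24}.

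\begin{theorem}\label{thm:FF}
For every $k$ there are polynomials $Q^b_\alpha$, linear in $b\in\g$ and zero for $b\in\bu\oplus\fl$, such that
\[
 b(z)\mapsto\sum_\alpha{:}P^b_\alpha(a^*(z))a_\alpha(z){:}+\sum_iR^b_i(a^*(z))l_i(z)+\sum_\alpha Q^b_\alpha(a^*(z))\partial_za^*_\alpha(z)
\]
defines a homomorphism of vertex algebras $\mathcal V_\kappa(\g)\to\mathcal M\otimes\mathcal V_{\kappa-\kappa_c^\fp}(\fl)$.
\end{theorem}

Three features of these formulas will be needed. First, $R^{f_\gamma}_i=0$ and $P^{f_\gamma}_\alpha(0)=-\delta_{\alpha,\gamma}$. Second, for $b\in\fl$ we have $P^b_\alpha=[\ad(u)b]_\alpha$ and $\sum_iR^b_il_i=b$. Third, $Q^b_\alpha$ depends polynomially on $k$. Indeed, the second order pole of the product of $f_\gamma(z)$ and $b(w)$ gives
\[
 \kappa(f_\gamma,b)=\sum_\alpha P^{f_\gamma}_\alpha Q^b_\alpha-\sum_{\alpha,\beta}\frac{\partial P^{f_\gamma}_\alpha}{\partial x_\beta}\,\frac{\partial P^b_\beta}{\partial x_\alpha},
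\]
and $(P^{f_\gamma}_\alpha)$ is the matrix of $-\ad(u)/(e^{\ad(u)}-1)$ on $\bu$, which has a polynomial inverse.

Let $X$ be an $\cA\otimes U(\fl)$-module. Let $a_{\alpha,0}$, $a^*_{\alpha,0}$, $l_{i,0}$ act on $X$ as $\partial_\alpha$, $x_\alpha$, $l_i$, and let the positive modes act by zero. The induced module is the \emph{relaxed Wakimoto module}
\[
 \WW_{\kappa,\fp}(X)=F\otimes X,\qquad F=\C[a_{\alpha,-n},a^*_{\alpha,-n};\,n\in\N]\otimes U(\fl\otimes t^{-1}\C[t^{-1}]).
\]
By Theorem \ref{thm:FF} it is a graded $\hg_\kappa$-module, and $\g$ acts on its top degree component $X$ through $\pi$. For $\fp=\fb$ this is the module of \cite{FK21}. We abbreviate $\MM(X)=\MM_{\kappa,\g}(X)$ and $\WW(X)=\WW_{\kappa,\fp}(X)$, and we let $\varphi\colon\MM(X)\to\WW(X)$ be the homomorphism extending the identity of $X$.

Let $\cF=\cA/\sum_\alpha\cA x_\alpha=\C[\partial_\alpha]$. If $\xi$ acts on an $\fl$-module $E$ by a scalar, then
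\begin{equation}\label{eq:fock}
 \cF\otimes E^\sharp\simeq U(\g)\otimes_{U(\fp)}E .
\end{equation}
Indeed, for $b\in\fl$ the operator $\sum_\alpha P_\alpha^b\partial_\alpha$ acts on $1\in\cF$ by $-2\rho_\fu(b)$, so $1\otimes E^\sharp\simeq E$. This subspace is killed by $\fu$, being the highest eigenspace of $\xi$. Finally, $\cF$ is free over $U(\bu)$ with the generator $1$, because $\pi(f_\gamma)+\partial_\gamma$ does not raise the degree of polynomials.

\subsection{The Shapovalov map}

Let $V'_d$ be the dual of the degree $-d$ component of $U(\hg_+)$. For a graded $\hg_\kappa$-module $Y=\bigoplus_{d\ge0}Y_d$ the action of $U(\hg_+)$ defines $\g$-linear maps $Y_d\to V'_d\otimes Y_0$. The kernel of their direct sum is the largest graded submodule of $Y$ with zero component of degree $0$. We denote this direct sum by $S$ for $Y=\MM(X)$ and by $\psi$ for $Y=\WW(X)$. Then $S=\psi\varphi$, that is, $S_d$ is the composition
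\[
 V_d\otimes X\xrightarrow{\ \varphi_d\ }F_d\otimes X\xrightarrow{\ \psi_d\ }V'_d\otimes X .
\]
The finite-dimensional spaces $V_d$, $F_d$ and $V'_d$ have the same $\h$-character. In particular $V'_d\simeq V_d$ as $\g$-modules.

\begin{lemma}\label{lem:basic}
Let $X\ne0$.
\begin{enumerate}
\item $\MM(X)$ is simple if and only if $X$ is a simple $\g$-module and $S$ is injective.
\item If $k=-h^\vee$, then $S$ is not injective.
\item If $\WW(X)\simeq\MM(X)$ as $\hg_\kappa$-modules, then $\varphi$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The conditions are necessary, since $\MM$ is exact and $\ker S$ is a proper submodule. Conversely, let $v\ne0$ have its component of highest degree in degree $d$. If $S$ is injective, some element of $U(\hg_+)$ of degree $-d$ sends $v$ to a non-zero vector of $X$. If $X$ is simple, this vector generates $\MM(X)$.

ii) The Segal--Sugawara operator of degree $2$ commutes with $\hg_\kappa$, so it maps $X$ into $\ker S$. It is non-zero on $X$ by the Poincar\'e--Birkhoff--Witt theorem.

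iii) Choose a graded complement $C$ to $\hg_-\WW(X)$ in $\WW(X)$; it contains $X$. The map $V\otimes C\to\WW(X)$ is surjective by induction on the degree, and its kernel $K$ is graded. By assumption $\WW(X)$ is a free $V$-module, so the map splits and $K=\hg_-K$. Hence $K=0$, and $\varphi$ is the restriction of an injective map.
\end{proof}

\section{Determinant formulas}

\subsection{Verma modules as top degree components}

In this subsection $X=\cF\otimes M^\fl(\lambda)^\sharp$ and $\Lambda=\lambda+k\Lambda_0$. By \eqref{eq:fock} we have $\MM(X)=M(\Lambda)$. Further,
\[
 \WW=\WW(X)=\C[a_{\alpha,-n},a^*_{\alpha,-n-1};\,n\ge0]\otimes Z,
\]
where $Z$ is a Verma module over the affinization of $\fl$. The variables $a_{\alpha,-n}$ and $a^*_{\alpha,-n}$ have the weights $-\alpha-n\delta$ and $\alpha-n\delta$. All weights of $1\otimes Z$ take the value $\lambda(\xi)$ on $\xi$, and $\ch\WW=\ch M(\Lambda)$.

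\begin{lemma}\label{lem:weights}
Let $\mu$ be a weight of $\WW$.
\begin{enumerate}
\item If $\WW_\mu$ contains a non-zero vector killed by $\hg_+$, then $\mu(\xi)\le\lambda(\xi)$.
\item If $\mu\ne\Lambda$ and $\mu(\xi)\le\lambda(\xi)$, then $\WW_\mu\subset\widehat{\mathfrak n}_-\WW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{charge} of a monomial as its degree in the variables $a^*$ minus its degree in the variables $a$. The charge is bounded on $\WW_\mu$. Every mode of $a^*_\alpha(z)$ raises it by one, and every mode of $a_\alpha(z)$ lowers it by one. Therefore
\begin{equation}\label{eq:charge}
 f_{\alpha,n}=-a_{\alpha,n}+(\text{operators which do not lower the charge}).
\end{equation}

i) By \eqref{eq:charge}, the component of lowest charge of such a vector is killed by all $a_{\alpha,n}=\partial/\partial a^*_{\alpha,-n}$ with $n\in\N$. So this component involves no variable $a^*$, and $\mu(\xi)\le\lambda(\xi)$.

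ii) We use descending induction on the charge. Assume that all vectors of $\WW_\mu$ of charge greater than $j$ lie in $\widehat{\mathfrak n}_-\WW$, and take a monomial of charge $j$ in $\WW_\mu$. If it has the form $a_{\alpha,-n}v$ with $n\ge0$, then by \eqref{eq:charge} it equals $-f_{\alpha,-n}v$ modulo vectors of greater charge, and we are done.

Otherwise it involves no variable $a$. Since $\mu(\xi)\le\lambda(\xi)$, it involves no variable $a^*$ either. So $j=0$ and the monomial is $1\otimes v$. As $\mu\ne\Lambda$, the vector $v$ is a sum of vectors $bv'$, where $b\in\widehat{\mathfrak n}_-\cap\fl[t^{-1}]$ is a root vector and $v'\in Z$ is a weight vector. We have $b(1\otimes v')=1\otimes bv'+p\otimes v'$, where the polynomial $p$ has charge $0$ and non-zero weight. Each monomial of $p$ involves a variable $a$, so $p\otimes v'\in\widehat{\mathfrak n}_-\WW$ by the case already treated.
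\end{proof}

Let $S_\eta$, $\varphi_\eta$, $\psi_\eta$ be the restrictions of the three maps to the weight $\Lambda-\eta$. In bases independent of $(\lambda,k)$ they are square matrices with entries polynomial in $(\lambda,k)$. Put $\ell_{\gamma,n,m}=\pair{\lambda+\rho}{\gamma}+nk_\gamma-m$.

\begin{proposition}\label{prop:det}
Up to non-zero constants, and for some integer $r(\eta)\geq 0$, we have
\begin{align}
 \det S_\eta&=(k+h^\vee)^{r(\eta)}\prod_{\gamma\in\Delta}\ \prod_{n,m\in\N}\ell_{\gamma,n,m}^{\,\cP(\eta-m(\gamma+n\delta))},\label{eq:detS}\\
 \det\varphi_\eta&=\prod_{\gamma\in\Delta^\fu_-}\ \prod_{n,m\in\N}\ell_{\gamma,n,m}^{\,\cP(\eta-m(\gamma+n\delta))}.\label{eq:detphi}
\end{align}
\end{proposition}

\begin{proof}
The Shapovalov form of $M(\Lambda)$ is the composition of $S$ with $1\otimes S^\g$, where $S^\g$ is the Shapovalov map of $M^\g(\lambda)$ to its dual. The function $\cP$ is the convolution of the character of $V$ with the partition function of $\g$. So the determinant of $1\otimes S^\g$ consists exactly of the factors of (KK) with $\beta\in\Delta_+$. The remaining factors give \eqref{eq:detS}.

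The linear factors in \eqref{eq:detS} are pairwise non-proportional and $\det S_\eta=\det\psi_\eta\det\varphi_\eta$. Hence it suffices to show that $\ell_{\gamma,n,m}$ does not divide $\det\psi_\eta$ for $\gamma\in\Delta_-^\fu$, and that no other factor divides $\det\varphi_\eta$.

Let $H$ be the zero set of one of the factors. Choose $(\lambda,k)\in H$ such that each of the countably many equations $2(\Lambda+\widehat\rho,\eta')=(\eta',\eta')$, with $\eta'$ in the affine root lattice, holds at this point only if it holds on all of $H$. The non-zero solutions are then $\eta'=m(\gamma+n\delta)$ if $H=\{\ell_{\gamma,n,m}=0\}$, and the multiples of $\delta$ if $H=\{k=-h^\vee\}$. The modules $\WW$ and $M(\Lambda)$ have the same character and hence the same simple subquotients. By (KK), a maximal weight $\mu\ne\Lambda$ of any subquotient of $\WW$ is thus of the form $\Lambda-\eta'$ for such a solution $\eta'$.

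Suppose that $H=\{\ell_{\gamma,n,m}=0\}$ with $\gamma\in\Delta_-^\fu$. Then $\mu(\xi)=\lambda(\xi)-m\gamma(\xi)>\lambda(\xi)$. By Lemma \ref{lem:weights}\,(i) the submodule $\ker\psi$ has no maximal weight, so it is zero and $\det\psi_\eta\ne0$ at the chosen point.

For every other $H$ we have $\mu(\xi)\le\lambda(\xi)$. By Lemma \ref{lem:weights}\,(ii) the cokernel of $\varphi$ has no maximal weight, so it is zero and $\det\varphi_\eta\ne0$ at the chosen point.
\end{proof}

\subsection{Simple highest weight modules}

From now on $\lambda$ and $k$ are fixed. We put $\nu=\lambda+\rho$ and $X_0=\cF\otimes L^\fl(\lambda)^\sharp$. The maps at the level $k+s$ are denoted by $\varphi(s)$, $\psi(s)$, $S(s)$. They act between vector spaces which do not depend on $s$.

\begin{proposition}\label{prop:hw}
For $X=X_0$ the following hold.
\begin{enumerate}
\item $S(s)$ is injective for all but countably many $s\in\C$.
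\item $\varphi$ is injective if and only if $\cJ^\fl_{\Delta_-^\fu}(\lambda)=0$.
\item $S$ is injective if and only if $k\ne-h^\vee$ and $\cJ^\fl_\Delta(\lambda)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ range over the modules in the category $\mathcal O$ of $\fl$ whose composition factors are among $L^\fl(y-\rho)$, $y\in W_\fl\nu$, and take $X=\cF\otimes E^\sharp$. The sources and targets of $\varphi(s)$ and $S(s)$ are exact functors of $E$ with the same finite-dimensional weight spaces, and the maps are natural in $E$. A short exact sequence therefore makes the matrices block triangular with square diagonal blocks. So the determinant on each weight space is multiplicative in $E$, up to a non-zero constant.

For Verma modules these determinants are non-zero polynomials in $s$, because every factor in Proposition \ref{prop:det} has a non-zero coefficient at $k$. By multiplicativity they are non-zero for simple modules, and then for all $E$. This proves (i). It also shows that
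\[
 o(E)=\sum_{\mu\in\h^*}\sum_{d\ge0}\big(\ord_{s=0}\det\varphi(s)_{\mu,d}\big)\,e^\mu q^d
\]
is well defined and additive on short exact sequences. By \eqref{eq:detphi},
\[
 o(M^\fl(y-\rho))=D\sum_{(\gamma,n,m)\in\Psi_{\Delta_-^\fu}(y)}e^{y-m\gamma}q^{mn},
\]
where $D=e^{-\rho}\sum_\eta\cP(\eta)e^{-\eta}$ is invertible in the ring of formal characters. The identity \eqref{eq:c} holds in the Grothendieck group, so $o(L^\fl(\lambda))=D\cJ^\fl_{\Delta^\fu_-}(\lambda)$. Since $\varphi$ is injective exactly when $o(L^\fl(\lambda))=0$, we get (ii). For $k\ne-h^\vee$ the same argument with \eqref{eq:detS} gives (iii). The critical level is covered by Lemma \ref{lem:basic}\,(ii).
\end{proof}

\section{Isomorphism and simplicity criteria}

\subsection{Arbitrary top degree components}

Let $R=\cA\otimes(U(\fl)/I)$, where $I=\Ann L^\fl(\lambda)^\sharp$. This ring is Noetherian. The Weyl algebra is simple, and a tensor product of faithful modules is faithful. Hence $N\otimes E^\sharp$ is a faithful $R$-module whenever $N\ne0$ and $\Ann E=\Ann L^\fl(\lambda)$. In particular $X_0$ is faithful.

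\begin{proposition}\label{prop:transfer}
Let $d\ge0$ and let $A$ stand for $\varphi_d$ or $S_d$. Then either $A$ is bijective for every $R$-module $X$, or $A$ is neither injective nor surjective for every faithful $R$-module $X$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:FF} and the remarks after it, each mode $b_n$ acts from $F_j\otimes X$ to $F_{j-n}\otimes X$ through an element of $\Hom(F_j,F_{j-n})\otimes R[s]$ which does not depend on $X$. So $\varphi_d(s)$, $\psi_d(s)$ and $S_d(s)=\psi_d(s)\varphi_d(s)$ are given by square matrices over $R[s]$, independent of $X$.

We first show that $S_d(s)$ is invertible over $R\otimes\C(s)$. Let $K$ be the kernel of $U(\g)\to R$. It is the annihilator of $X_0$, which is a highest weight $\g$-module by \eqref{eq:fock}. By (K) the algebra
\[
 B=\big(\End V_d\otimes U(\g)/K\big)^\g\subset\End V_d\otimes R
\]
is finite-dimensional; algebras of this kind were studied in \cite{Kos75}. Fix an isomorphism $V'_d\simeq V_d$ of $\g$-modules. The map $S_d(s)$ is defined and $\g$-linear for every $\g$-module, in particular for $U(\g)$. It is therefore given by an element of $B[s]$. By Proposition \ref{prop:hw}\,(i), some $S_d(s_0)$ is injective on the faithful $B$-module $V_d\otimes X_0$. Then left multiplication by $S_d(s_0)$ is injective on $B$. So the determinant of left multiplication by $S_d(s)$ is a non-zero polynomial, and $S_d(s)$ is invertible in $B\otimes\C(s)$.

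It follows that $\varphi_d(s)$ has a left inverse over $R\otimes\C(s)$. This ring is Noetherian, being a localization of $R[s]$, so the left inverse is two-sided.

In both cases we can now clear denominators and find a matrix $C(s)$ over $R[s]$ and a non-zero polynomial $g\in\C[s]$ such that
\[
 A(s)C(s)=C(s)A(s)=g(s)\cdot1 .
\]
If $C(0)=0$, then $g(0)=0$ and we may divide both by $s$. So we may assume that $C(0)\ne0$. If $g(0)\ne0$, the matrix $A(0)$ is invertible over $R$, which is the first alternative. If $g(0)=0$, then $A(0)C(0)=C(0)A(0)=0$. For a faithful $X$ the operator $C(0)$ is non-zero, its image lies in the kernel of $A(0)$, and it kills the image of $A(0)$. This is the second alternative.
\end{proof}

In the next two theorems $X=N\otimes E^\sharp$, where $N$ is a non-zero $\cA$-module and $E$ is an $\fl$-module with $\Ann E=\Ann L^\fl(\lambda)$. By (D) this includes every simple $E$.

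\begin{theorem}\label{thm:iso}
The following conditions are equivalent:
\begin{enumerate}
\item $\MM(X)\simeq\WW(X)$ as $\hg_\kappa$-modules;
\item $\varphi$ is injective;
\item $\varphi$ is surjective;
\item $\cJ^\fl_{\Delta^\fu_-}(\lambda)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The modules $X$ and $X_0$ are faithful. By Proposition \ref{prop:transfer}, each of (ii) and (iii) is equivalent to the injectivity of $\varphi$ for $X_0$, which is (iv) by Proposition \ref{prop:hw}\,(ii). Together (ii) and (iii) give (i), and (i) implies (ii) by Lemma \ref{lem:basic}\,(iii).
\end{proof}

\begin{theorem}\label{thm:simple}
The following conditions are equivalent:
\begin{enumerate}
\item $\MM(X)$ is simple;
\item $\WW(X)$ is simple;
\item $X$ is a simple $\g$-module, $k\ne-h^\vee$ and $\cJ^\fl_\Delta(\lambda)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i) the non-zero map $\varphi$ is injective, and under (ii) it is surjective. In either case it is an isomorphism by Theorem \ref{thm:iso}, so (i) and (ii) are equivalent. By Proposition \ref{prop:transfer}, $S$ is injective for $X$ if and only if it is injective for $X_0$. Now (i) and (iii) are equivalent by Lemma \ref{lem:basic}\,(i) and Proposition \ref{prop:hw}\,(iii).
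\end{proof}

For $\fp=\g$ we have $\cA=\C$ and may take $X=E$, which gives the first part of Theorem \ref{C}.

\begin{corollary}\label{cor:borel}
Theorem \ref{A} holds.
\end{corollary}

\begin{proof}
For $\fl=\h$ the only coefficient in \eqref{eq:c} is $c(\nu)=1$. So $\cJ^\h_\Gamma(\lambda)=0$ if and only if $\Psi_\Gamma(\nu)$ is empty. Apply Theorems \ref{thm:iso} and \ref{thm:simple}.
\end{proof}

\begin{remark}\label{rem:ss}
Let $\g$ be semisimple, with a level $k_i$ on each simple ideal. For $X=X_0$ the maps $\varphi$ and $S$ are tensor products of the corresponding maps for the simple ideals. So Proposition \ref{prop:hw}\,(i) remains true when all $k_i$ are shifted by $s$, and the proof of Proposition \ref{prop:transfer} is unchanged. Theorems \ref{thm:iso} and \ref{thm:simple} then hold with the conditions on $k$ and $\cJ$ imposed for every simple ideal.
\end{remark}

\subsection{Evaluation of the sums}

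We now prove the explicit parts of Theorems \ref{B} and \ref{C}. The terms of \eqref{eq:J} are indexed by quadruples $(y,\gamma,n,m)$. For $w\in W_\fl$ the set $\Psi_\Gamma(w\nu)$ is obtained from $\Psi_\Gamma(\nu)$ by applying $w$ to $\gamma$. Hence $\cJ^\fl_\Gamma(\lambda)=0$ if $\Psi_\Gamma(\nu)$ is empty.

Call a root $\gamma$ \emph{resonant} if $\pair{\nu}{\gamma}\in\Z+k_\gamma\Z$. For $k+h^\vee\in\Q_{>0}$, a root $\gamma\in\Gamma$ occurs in $\Psi_\Gamma(\nu)$ if and only if it is resonant, and it then occurs with arbitrarily large $m$.

\begin{proposition}\label{prop:positive}
Let $k+h^\vee\in\Q_{>0}$.
\begin{enumerate}
\item $\cJ^\fl_{\Delta_-^\fu}(\lambda)=0$ if and only if no root in $\Delta^\fu_+$ is resonant.
\item $\cJ^\fl_\Delta(\lambda)=0$ if and only if every resonant positive root $\gamma$ lies in $\Delta^\fl$ and satisfies $\pair{\nu}{\gamma}\in\N\cap k_\gamma\N$.
\end{enumerate}
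\end{proposition}

\begin{proof}
Suppose that $\cJ^\fl_\Gamma(\lambda)=0$ and that $\gamma\in\Gamma$ is resonant. Put $a=\pair{\nu}{\gamma}$ and choose $(\gamma,n,m)\in\Psi_\Gamma(\nu)$ with $m$ large. Since $c(\nu)=1$, there is a different quadruple $(y,\gamma',n',m')$ with $c(y)\ne0$ which gives the same monomial. Then $m\gamma-m'\gamma'=\nu-y$ lies in a fixed finite set, and for large $m$ this forces $\gamma'=\gamma$. Thus $y=\nu-(m-m')\gamma$, and $(y,y)=(\nu,\nu)$ gives $m-m'\in\{0,a\}$. If $m=m'$, the two quadruples coincide. Therefore
\[
 a=m-m'\in\Z\setminus\{0\},\qquad y=s_\gamma\nu,\qquad n'k_\gamma=m'+a=m,\qquad a=(n'-n)k_\gamma .
\]
As $y\in W_\fl\nu$, we have $y(\xi)=\nu(\xi)$, so $\gamma(\xi)=0$ and $\gamma\in\Delta^\fl$. As $c(y)\ne0$, the difference $\nu-y=a\gamma$ is a sum of positive roots, so $a>0$ if $\gamma$ is positive. This proves the necessity in (i) and (ii). The sufficiency in (i) was noted above.

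Assume the condition in (ii). Then the resonant roots form the set $\Delta'$ of (KW), and (KW) applies. Take a quadruple $(y,\gamma,n,m)$ with $c(y)\ne0$, so that $y=w\nu$ with $w\in W'$. The root $w^{-1}\gamma$ is resonant. Hence $\gamma\in\Delta'$, and $a=\pair{y}{\gamma}$ is a non-zero element of $\Z\cap k_\gamma\Z$. The numbers $n'=m/k_\gamma=n+a/k_\gamma$ and $m'=nk_\gamma=m-a$ are therefore positive integers. The map
\[
 (y,\gamma,n,m)\mapsto(s_\gamma y,\gamma,n',m')
\]
is an involution on the quadruples. It preserves the monomial $e^{y-m\gamma}q^{mn}$ and reverses the sign of $c(y)$. So $\cJ^\fl_\Delta(\lambda)=0$.
\end{proof}

For $\fl=\g$ and $\lambda=0$ the condition in (ii) says that $r^\vee(k+h^\vee)$ is the reciprocal of a positive integer, where $r^\vee$ is the lacing number. This agrees with \cite{GK07}.

\begin{proposition}\label{prop:regular}
Assume that $\pair{\nu}{\gamma}\notin k_\gamma\Z$ for all $\gamma\in\Delta$. Let $\Gamma=\Delta_-^\fu$, or let $\Gamma=\Delta$ and $k\ne-h^\vee$. Then $\cJ^\fl_\Gamma(\lambda)=0$ if and only if $\Psi_\Gamma(\nu)$ is empty.
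\end{proposition}

\begin{proof}
It suffices to show that distinct quadruples give distinct monomials. The affine reflections $\sigma_{\gamma,n}(v)=v-(\pair{v}{\gamma}+nk_\gamma)\gamma$, for $\gamma\in\Delta$ and $n\in\Z$, generate a group acting on $\h^*$. Every stabilizer in this group is generated by the reflections it contains. This follows from the same fact for real reflection groups, applied to the real and imaginary parts after rescaling by $k+h^\vee$ if $k\neq-h^\vee$. By the assumption, the stabilizer of $\nu$ is trivial.

Suppose that $(w\nu,\gamma,n,m)$ and $(w'\nu,\gamma',n',m')$, with $w,w'\in W_\fl$, give the same monomial. Then $\sigma_{\gamma,n}w\nu=\sigma_{\gamma',n'}w'\nu$, and so $\sigma_{\gamma,n}w=\sigma_{\gamma',n'}w'$. If $k\ne-h^\vee$, evaluation at $0$ gives $nk_\gamma\gamma=n'k_{\gamma'}\gamma'$. Hence $\gamma=\gamma'$ and $n=n'$, and then $w=w'$. If $k=-h^\vee$, evaluation at $\xi\in\h\simeq\h^*$ gives $s_\gamma\xi=s_{\gamma'}\xi$. Since $\gamma,\gamma'\in\Delta_-^\fu$, we get $\gamma=\gamma'$. Then $w=w'$ and $m=m'$, and $mn=m'n'$ gives $n=n'$.
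\end{proof}

\begin{remark}\label{rem:cancel}
At the critical level $\cJ^\fl_\Gamma(\lambda)$ has the form $\sum_mJ_m\,q^m/(1-q^m)$, with finitely many $m$ and finite sums $J_m$ free of $q$. It vanishes if and only if all $J_m$ do. For an example of cancellation take $\g=\mathfrak{sl}_3$, $\Delta^\fl=\{\pm\alpha_1\}$, $k=-3$, $\pair{\nu}{\alpha_1}=1$ and $\pair{\nu}{\alpha_2}=-1$. Then $\Psi_{\Delta_-^\fu}(\nu)=\{(-\alpha_2,n,1);\,n\in\N\}$ is not empty. But $J_1=e^{\nu+\alpha_2}-e^{s_{\alpha_1}(\nu+\alpha_2)}=0$, so $\varphi$ is an isomorphism.
\end{remark}

\section{Gelfand--Tsetlin modules}\label{sec:GT}

\subsection{Free field realizations}

For $\alpha\in\Delta_+$ the twisting functor of \cite{FK19b} is $T_\alpha(M)=M_{(f_\alpha)}/M$, the cokernel of the map to the localization at $f_\alpha$. It is right exact. If $L^\fl(\lambda)$ is finite-dimensional and $\alpha\in\Delta_+^\fu$, the $\alpha$-Gelfand--Tsetlin module is $W^\g_\fp(\lambda,\alpha)=T_\alpha(U(\g)\otimes_{U(\fp)}L^\fl(\lambda))$.

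The element $p_\alpha=\pi(f_\alpha)$ lies in $\cA$. It is locally $\ad$-nilpotent, since $\ad(p_\alpha)$ preserves the order filtration and lowers the $\xi$-weight. So \eqref{eq:fock} gives
\[
 W^\g_\fp(\lambda,\alpha)\simeq(\cF_{(p_\alpha)}/\cF)\otimes L^\fl(\lambda)^\sharp ,
\]
as observed in \cite{FK21} for $\fp=\fb$. The first factor is non-zero, because $\cF$ is free over $U(\bu)$. Theorem \ref{thm:iso} and Weyl's character formula give the following.

\begin{corollary}
The modules $\MM_{\kappa,\g}(W^\g_\fp(\lambda,\alpha))$ and $\WW_{\kappa,\fp}(W^\g_\fp(\lambda,\alpha))$ are isomorphic if and only if
\[
 \sum_{(\gamma,n,m)\in\Psi_{\Delta^\fu_-}(\lambda+\rho)}q^{mn}\sum_{w\in W_\fl}\det(w)\,e^{w(\lambda+\rho-m\gamma)}=0 .
\]
This condition does not depend on $\alpha$, and for $\fp=\fb$ it is \eqref{eq:A}.
\end{corollary}

\subsection{Simple modules}

To make Theorem \ref{A}\,(ii) explicit for $W^\g_\fb(\lambda,\alpha)$, we have to know when this module is simple. Recall that $M^\g(\lambda)$ is simple if and only if $\lambda$ is \emph{antidominant}, that is, $\pair{\lambda+\rho}{\gamma}\notin\N$ for all $\gamma\in\Delta_+$. In the next proposition the case of a simple root is standard \cite{AL03}, and the case of the maximal root of $\mathfrak{sl}_3$ is in \cite{FK19}.

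\begin{proposition}\label{prop:GT}
If $\alpha$ is a simple root, then $W^\g_\fb(\lambda,\alpha)$ is simple if and only if $s_\alpha(\lambda+\rho)-\rho$ is antidominant. If $\alpha$ is not a simple root, then $W^\g_\fb(\lambda,\alpha)$ is simple if and only if $\lambda$ is antidominant and $\pair{\lambda}{\alpha}\notin\Z$.
\end{proposition}

\begin{proof}
Put $M=M^\g(\lambda)$, with highest weight vector $v_\lambda$, and $T=T_\alpha(M)$. For a simple root $\alpha$, the twist of $T$ by $s_\alpha$ has the character of $M^\g(s_\alpha(\lambda+\rho)-\rho)$, and hence the same composition factors.

Let $\alpha$ be non-simple, with the $\mathfrak{sl}_2$-triple $(e,h,f)$. If $v\in M$ satisfies $ev=0$ and $hv=\mu v$, then
\begin{equation}\label{eq:sl2}
 ef^{-j}v=-j(\mu+j+1)f^{-j-1}v\qquad\text{for }j\in\N .
\end{equation}

Suppose that $\lambda(h)\notin\Z$. Over this $\mathfrak{sl}_2$ every subquotient of $M$ is a direct sum of simple Verma modules. So $T_\alpha$ is exact on these subquotients and kills none of the non-zero ones. Hence $M$ is simple if $T$ is. Conversely, let $M$ be simple and let $K\supsetneq M$ be a submodule of $M_{(f)}$. It contains $f^{-1}v$ for a weight vector $v\in M\setminus fM$. Since $M=fM\oplus\ker e$, we may assume that $ev=0$. By \eqref{eq:sl2}, $v$ lies in $K'=\bigcap_jf^jK$. This subspace is a submodule, because $\g f^{j+3}\subset f^jU(\g)$. Thus $M\subset K'$, and $K=M_{(f)}$.

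Suppose that $\lambda(h)$ is an integer at most $-2$, and put $j=-\lambda(h)-1$. The vectors of $T$ on which $e$ acts nilpotently form a submodule. By \eqref{eq:sl2} it contains $f^{-j}v_\lambda\ne0$ but not $f^{-j-1}v_\lambda$. So $T$ is not simple.

Finally, suppose that $\lambda(h)$ is an integer at least $-1$. Then $m=\pair{\lambda+\rho}{\alpha}\in\N$, and $M$ contains the Verma module $M'=M^\g(\lambda-m\alpha)$. The image of $T_\alpha(M')$ in $T$ is non-zero, since $M'_{(f)}$ has weights which are not weights of $M$. If $T$ were simple, we would get $T_\alpha(M/M')=0$. As the weights of $M/M'$ are bounded above, $f$ would act locally nilpotently on $M/M'$, and its set of weights would be $s_\alpha$-stable. Choose a simple root $\beta$ with $(\beta,\alpha)>0$; then $s_\alpha\beta$ is a negative root. Since $\alpha$ is not simple, $\lambda-j\beta$ is a weight of $M/M'$ for all $j\in\N$. But $s_\alpha(\lambda-j\beta)$ is not a weight of $M$ for large $j$, a contradiction.
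\end{proof}

Combining this with Theorem \ref{thm:simple} gives the complete list of simple modules in this family.

\begin{corollary}
The module $\WW_{\kappa,\fb}(W^\g_\fb(\lambda,\alpha))$, or equivalently $\MM_{\kappa,\g}(W^\g_\fb(\lambda,\alpha))$, is simple if and only if $(\lambda,\alpha)$ satisfies the condition of Proposition \ref{prop:GT}, $k\ne-h^\vee$, and $\pair{\lambda+\rho}{\gamma}+nk_\gamma\notin\N$ for all $\gamma\in\Delta$ and $n\in\N$.
\end{corollary}

\end{document}
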